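\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}

\title{Determinantal Ideals in Dimension Two\\ and Cokernels of $p$-adic Matrices}
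\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, up to integral closure, the sequences of determinantal ideals of matrices over a two-dimensional regular domain. Using this we solve the problem of Jung and Lee of determining which tuples of modules occur as $(\cok P_1(A),\dots,\cok P_m(A))$ for a $p$-adic matrix $A$. We also show that their conjectural answer fails for every $m\geq5$.
\end{abstract}

\subsection*{Keywords}
Determinantal ideal, Integral closure, Smith normal form, Cokernel of a $p$-adic matrix

\section{Introduction}

Let $p$ be a prime and $P_1,\dots,P_m\in\Z_p[t]$ be distinct monic polynomials which are irreducible modulo $p$. For a square matrix $A$ over $\Z_p$, the cokernel of $P_i(A)$ is a module over the discrete valuation ring $R_i=\Z_p[t]/(P_i)$. We denote by
\[
\cC(P_1,\dots,P_m)
\]
the set of tuples $(\cok P_1(A),\dots,\cok P_m(A))$, taken up to isomorphism, where $A$ runs over the square matrices of all sizes.

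These tuples arise in the theory of random $p$-adic matrices, which goes back to Friedman--Washington~\cite{FW}. If the reductions of the $P_i$ are distinct, the cokernels of a large random matrix are asymptotically independent \cite{CK,L1}. If two reductions agree, the cokernels constrain each other; the case of $t$ and $t+p$ was studied by Lee~\cite{L2}. In \cite[Problem~1.6]{JL}, Jung and Lee asked for a description of $\cC(P_1,\dots,P_m)$. They gave one when $m\leq4$ and $P_i=t+px_i$ with the $x_i$ distinct modulo $p$. It consists of linear inequalities among the numbers of cyclic summands of each order, and they conjectured a similar description for all $m$ \cite[Theorem~1.8, Conjecture~1.9]{JL}.

Our aim is to solve this problem for all $m$ and all $P_i$. The cokernels in question depend only on the integral closures of the ideals of minors of $t-A$ in the two-dimensional ring $\Z_p[t]$. We therefore begin by finding all the relations among such ideals. For a matrix $Q$, let $I_j(Q)$ be the ideal generated by its $j\times j$ minors. Over a principal ideal domain, the Smith normal form shows that $I_{j-1}I_{j+1}\subset I_j^2$ are the only relations. Our first theorem says that this survives in dimension two, up to integral closure.

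\begin{thm}[see Section~\ref{sec:real}]\label{thm:A}
Let $R$ be a two-dimensional regular Noetherian domain and $I_0=R,I_1,\dots,I_r$ be non-zero ideals. There is a matrix $Q$ over $R$ with $r$ rows such that $\ov{I_j(Q)}=\ov{I_j}$ for $1\leq j\leq r$ if and only if
\[
I_{j-1}I_{j+1}\subset\ov{I_j^2}\quad(0<j<r).
\]
If in addition $I_r=(F)$ and the finitely generated projective $R$-modules are free, then $Q$ can be chosen square with determinant $F$.
\end{thm}

Both assertions apply to $\Z_p[t]$, $\Z[t]$, the Iwasawa algebra $\Z_p[\![t]\!]$ and polynomial rings in two variables over a field. The theorem is false without the integral closures, and it is false in dimension three (Example~\ref{exa:sharp}). For $2\times2$ matrices over a local ring with infinite residue field it follows from a theorem of Lipman--Teissier~\cite{LT} (Remark~\ref{rem:LT}). A related question, in which only the ideal of maximal minors is prescribed and the columns must span an indecomposable integrally closed module, was treated in ranks two and three by Hayasaka--Kodiyalam~\cite{HK2,HK3}.

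Our second theorem answers the question of Jung and Lee. One reduces at once to the case where the $P_i$ have a common reduction, say of degree $d$. Let $O$ be the ring of integers of the unramified extension of $\Q_p$ of degree $d$. Choose roots $\xi_i\in O$ of $P_i$ which are congruent to each other modulo $p$, and identify $R_i$ with $O$ by $t\mapsto\xi_i$. The discs $\xi_i+p^kO$ ($1\leq i\leq m$, $k\geq0$) form a tree $T$ with root $O$. Write $x^-$ for the parent of a node $x$, and call $u\colon T\to\Z$ a \emph{potential} if it vanishes at the root and
\begin{equation}\label{eq:pot}
u(x)\geq u(x^-),\qquad u(x)-u(x^-)\geq\sum_{y^-=x}\bigl(u(y)-u(x)\bigr)
\end{equation}
at every other node $x$.

\begin{thm}[see Section~\ref{sec:cok}]\label{thm:B}
Let $H_i=\bigoplus_{j=1}^sO/p^{\lambda_{ij}}O$, where $0\leq\lambda_{i1}\leq\dots\leq\lambda_{is}\leq\infty$. Then $(H_1,\dots,H_m)$ lies in $\cC(P_1,\dots,P_m)$ if and only if there are functions $\nu_1\leq\dots\leq\nu_s$ from $T$ to $\Z$ with the following properties:
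\begin{itemize}
\item $\nu_j(\xi_i+p^kO)\to\lambda_{ij}$ as $k\to\infty$, for all $i$ and $j$;
\item $\nu_1+\dots+\nu_j$ is a potential for each $j$;
\item $\nu_1+\dots+\nu_s$ is admissible in the sense of Definition~\ref{def:adm}.
\end{itemize}
\end{thm}

Admissibility is an explicit condition caused by the finiteness of the residue field. It is automatic if $m<p^d$, and also in the setting of the conjecture. For any given tuple the criterion reduces to a finite check (Remark~\ref{rem:finite}). We deduce it from a finer result, valid over every discrete valuation ring, in which the characteristic polynomial of $A$ is prescribed as well.

It follows that the conjectured inequalities are neither necessary nor sufficient for any $m\geq5$. Moreover, for $m\geq8$ no system of homogeneous linear inequalities in the same variables can replace them (Proposition~\ref{prop:conj}).

Section~\ref{sec:prelim} collects what we need on valuations and on vector bundles over blown-up surfaces. Theorem~\ref{thm:A} is proved in Section~\ref{sec:real} and Theorem~\ref{thm:B} in Section~\ref{sec:cok}.

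A bar over an ideal always means integral closure, and we put $\pi^\infty=0$ for a uniformizer $\pi$.

\section{Determinantal ideals and blow-ups}\label{sec:prelim}

This section fixes terminology and reviews some known facts, with proofs where we need them over arbitrary residue fields. Let $R$ be a two-dimensional regular Noetherian domain.

\subsection{Preliminaries}

By a \emph{valuation of $R$} we mean a discrete valuation $V$ of its fraction field, with values in $\Q$, which is non-negative on $R$. For a non-zero ideal $I$ put $V(I)=\min_{f\in I}V(f)$. By \cite[Theorem~6.8.3]{HS},
\begin{equation}\label{eq:val}
f\in\ov I\iff V(f)\geq V(I)\ \text{ for every valuation $V$ of $R$}.
\end{equation}
Ideals of a discrete valuation ring are integrally closed. Hence two ideals with the same integral closure generate the same ideal under any homomorphism from $R$ to a discrete valuation ring.

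\begin{defin}
A sequence of non-zero ideals $I_0=R,I_1,\dots,I_r$ is \emph{log-concave} if $I_{j-1}I_{j+1}\subset\ov{I_j^2}$ for $0<j<r$.
\end{defin}

By \eqref{eq:val}, this means that $V(I_j)-V(I_{j-1})$ is non-decreasing in $j$ for every valuation $V$ of $R$.

For a matrix over a discrete valuation ring, we call the valuations of the diagonal entries of its Smith normal form, in non-decreasing order, its \emph{Smith exponents}. The sum of the first $j$ of them is the valuation of the ideal of $j\times j$ minors.

\begin{lem}\label{lem:nec}
If $Q$ is a matrix of rank $r$ over $R$, then $I_0(Q),\dots,I_r(Q)$ is log-concave.
\end{lem}

\begin{proof}
The differences $V(I_j(Q))-V(I_{j-1}(Q))$ are the first $r$ Smith exponents of $Q$ over the valuation ring of $V$.
\end{proof}

\subsection{Towers of blow-ups}

A \emph{tower} is a composite
\[
\rho\colon X=X_l\to X_{l-1}\to\dots\to X_0=\Spec R
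\]
of blow-ups at closed points with two-dimensional local ring. Its \emph{exceptional curves} are the strict transforms in $X$ of the $l$ exceptional divisors. We use the following standard facts; see \cite[Sections~3 and~4]{St} and \cite[Corollary~III.11.2]{Ha}.
\begin{itemize}
\item[(T1)] $X$ is regular and integral, and $\rho$ is proper and birational. Each exceptional curve is a projective line over a field, and two of them meet in finitely many closed points.
\item[(T2)] $H^0(X,\cO_X)=R$ and $H^1(X,\cO_X)=0$. Also $H^2(X,\cG)=0$ for every coherent sheaf $\cG$.
\item[(T3)] For any non-zero ideals $I_1,\dots,I_r$ there is a tower on which all the $I_j\cO_X$ are invertible.
\end{itemize}
For (T3) it suffices to make the product of the $I_j$ invertible, and this product is an invertible ideal times an ideal of finite colength.

For algebraic surfaces the next lemma is due to Schwarzenberger~\cite{Sc}.

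\begin{lem}\label{lem:descent}
Let $E$ be a vector bundle on a tower $X$ which is trivial on every exceptional curve. Then $E\simeq\rho^*M$ for a finitely generated projective $R$-module $M$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Let $\sigma\colon X\to X_{l-1}$ be the last blow-up, with center $x$ and exceptional curve $C$. The ideal $\cJ=\m_x\cO_X$ of $C$ satisfies $\cJ^k/\cJ^{k+1}\simeq\cO_C(k)$. Since $H^1(C,E|_C\otimes\cO_C(k))=0$ for $k\geq0$, every section of $E|_C$ lifts successively to all infinitesimal neighborhoods of $C$. By the theorem on formal functions, the completion of $(\sigma_*E)_x$ surjects onto $H^0(C,E|_C)$. So does $(\sigma_*E)_x$ itself, because the target is killed by $\m_x$.

Thus a basis of $E|_C$ extends to sections over $\sigma^{-1}(U)$ for a neighborhood $U$ of $x$. As $\sigma$ is proper, these sections form a basis of $E$ after shrinking $U$. Since $\sigma_*\cO_X=\cO_{X_{l-1}}$, the sheaf $E'=\sigma_*E$ is a vector bundle and $E\simeq\sigma^*E'$. Each exceptional curve of $X_{l-1}$ is the isomorphic image of its strict transform, so $E'$ is trivial on it. Now apply the induction hypothesis to $E'$.
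\end{proof}

\subsection{Some flags on the projective line}

It is well known that a flag variety receives maps from $\PP^1$ of every non-negative multidegree. The following proof works over any field.

\begin{lem}\label{lem:P1}
Let $n\geq1$ and $d_0,\dots,d_n$ be non-negative integers with $d_0=d_n=0$. On $\PP^1$ there is a chain of surjections of vector bundles
\[
\cO^{\oplus n}=G_n\to G_{n-1}\to\dots\to G_0=0
\]
in which $G_j$ has rank $j$ and degree $d_j$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n>1$, choose $0<a<n$ such that $d_a$ is the largest of the $d_j$. By induction there is a chain $G'_{n-1}\to\dots\to G'_0$ for the sequence with $d_a$ omitted. Put
\[
G_j=G'_j\quad(j<a),\qquad G_j=G'_{j-1}\oplus\cO\quad(j>a).
\]
The surjection $G_{a+1}=G'_a\oplus\cO\to G_{a-1}$, taken to be zero on $\cO$, has kernel $\cO(d_{a+1}-d_{a-1})\oplus\cO$. In homogeneous coordinates $z_0,z_1$, the map
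\[
\bigl(z_0^{d_a-d_{a-1}},\,z_1^{d_a-d_{a+1}}\bigr)\colon\cO(d_{a+1}-d_a)\to\cO(d_{a+1}-d_{a-1})\oplus\cO
\]
vanishes nowhere. Let $G_a$ be the quotient of $G_{a+1}$ by its image. It is a vector bundle of rank $a$ and degree $d_a$, and it surjects onto $G_{a-1}$.
\end{proof}

\section{Realization of log-concave sequences}\label{sec:real}

In this section we construct matrices with prescribed determinantal ideals. We keep the ring $R$ of Section~\ref{sec:prelim}.

\subsection{The realization theorem}

Together with Lemma~\ref{lem:nec}, the following gives Theorem~\ref{thm:A}.

\begin{thm}\label{thm:real}
Let $I_0=R,I_1,\dots,I_r$ be log-concave, with $r\geq1$. Then there is a matrix $Q$ over $R$ with $r$ rows such that
\[
\ov{I_j(Q)}=\ov{I_j}\quad(1\leq j\leq r).
\]
If the finitely generated projective $R$-modules are free, $Q$ can be chosen with $r+1$ columns. If furthermore $I_r=(F)$, it can be chosen with $r$ columns and $\det Q=F$.
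\end{thm}

The freeness hypothesis holds for local rings. By Seshadri's theorem~\cite{Se} it also holds for $D[t]$, where $D$ is a principal ideal domain. Since $I_j(Q)$ is the $(r-j)$-th Fitting ideal of $\cok Q$, the theorem also describes the Fitting ideals of finitely generated torsion $R$-modules up to integral closure.

\begin{rem}\label{rem:LT}
Suppose that $(R,\m)$ is local with infinite residue field, $I_1$ is $\m$-primary and integrally closed, and $I_2=(F)$. Then $I_1^2$ is integrally closed by Zariski's product theorem (see \cite[Chapter~14]{HS}), and $I_1^2=(a,b)I_1$ for a minimal reduction $(a,b)$ of $I_1$ by \cite{LT}. So log-concavity gives $F=ad-bc$ with $c,d\in I_1$, which is the theorem in this case.
\end{rem}

\begin{exa}\label{exa:sharp}
Let $Q$ be a matrix with two rows over a local domain such that $I_2(Q)$ is non-zero and principal. Then one minor generates $I_2(Q)$, and by Cramer's rule the corresponding two columns span all the others. So we may replace $Q$ by a $2\times2$ matrix without changing $I_1(Q)$ and $I_2(Q)$.

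(i) In $\C[\![x,y]\!]$, the sequence with $I_1=\m^4$ and $I_2=(x^8)$ is log-concave. No matrix with two rows has exactly these ideals of minors, because $\m^4$ needs five generators.

(ii) In $\C[\![x,y,z]\!]$, the ideals $I_1=\m$ and $I_2=(x^3)$ satisfy $I_2\subset I_1^2$. Suppose that a matrix $Q$ with two rows realizes them up to integral closure. Then $I_2(Q)=x^3J$ with $\ov J=(1)$, so $I_2(Q)=(x^3)$ and we may assume that $Q$ is square. Its linear part is a linear map $\C^3\to M_2(\C)$. This map is injective, since on every line through the origin $I_1(Q)$ restricts to the maximal ideal. As $\det Q\in\m^3$, the determinant vanishes on the image. But a non-degenerate quadratic form in four variables cannot vanish on a three-dimensional subspace.
\end{exa}

\subsection{Proof of Theorem~\ref{thm:real}}

On a suitable tower, the desired matrix should be locally diagonal with entries generating the ideals $I_jI_{j-1}^{-1}$. We will construct such a map between two vector bundles and arrange that both come from $\Spec R$. The first proposition deals with the target and the second with the source. The lattice in the first proof is formed in the same way as the lattice $\sum_ip^{-i}\mathrm{Fil}^i$ of Fontaine--Laffaille~\cite{FL}.

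\begin{prop}\label{prop:target}
Let $\cO_X\supset\cJ_1\supset\dots\supset\cJ_r$ be invertible ideal sheaves on a tower $X$. Let $E$ be a vector bundle with subbundles $E=K_0\supset K_1\supset\dots\supset K_r=0$ such that $K_{j-1}/K_j\simeq\cJ_j$. Then there is a map $E\to\cO_X^{\oplus r}$ whose ideal of $j\times j$ minors is $\cJ_1\cdots\cJ_j$ for each $j$.
\end{prop}

\begin{proof}
Inside the sheaf of rational sections of $E$, put
\[
E'=\sum_{j=1}^r\cJ_j^{-1}K_{j-1}.
\]
Locally, choose generators $g_j$ of $\cJ_j$ and a basis $e_1,\dots,e_r$ of $E$ such that $K_{j-1}$ is spanned by $e_j,\dots,e_r$. Since $g_1\mid g_2\mid\dots\mid g_r$, the sheaf $E'$ has the local basis $e_1/g_1,\dots,e_r/g_r$. In these bases the inclusion $E\subset E'$ is $\diag(g_1,\dots,g_r)$, so it has the required ideals of minors.

Let $K'_j\subset E'$ consist of the sections which are rational sections of $K_j$. The local description shows that
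\[
K'_{j-1}/K'_j\simeq\cJ_j^{-1}\otimes(K_{j-1}/K_j)\simeq\cO_X.
\]
Thus $E'$ is an iterated extension of copies of $\cO_X$. It is trivial because $H^1(X,\cO_X)=0$.
\end{proof}

\begin{prop}\label{prop:source}
Let $L_0,\dots,L_n$ be line bundles on a tower $X$ which have non-negative degree on every exceptional curve, with $L_0$ and $L_n$ trivial. Then there is a chain of surjections of vector bundles $E_n\to E_{n-1}\to\dots\to E_0=0$ such that
\[
\Ker(E_j\to E_{j-1})\simeq L_j\otimes L_{j-1}^{-1}\quad(1\leq j\leq n)
\]
and $E_n\simeq\rho^*M$ for a projective $R$-module $M$ of rank $n$.
\end{prop}

\begin{proof}
We first show that for any vector bundle $\cG$ on $X$ the restriction map
\begin{equation}\label{eq:res}
H^1(X,\cG)\to\bigoplus_CH^1(C,\cG|_C)
\end{equation}
is surjective, where $C$ runs over the exceptional curves. Let $\cG'$ be the image of $\cG\to\bigoplus_C\cG|_C$. The map $H^1(X,\cG)\to H^1(X,\cG')$ is surjective by the vanishing of $H^2$ in (T2). The quotient of $\bigoplus_C\cG|_C$ by $\cG'$ is supported at the finitely many points where two exceptional curves meet, so its $H^1$ vanishes. This proves the claim.

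For each $C$, Lemma~\ref{lem:P1} gives a chain $G^C_n\to\dots\to G^C_0$ on $C$ with $\deg G^C_j=\deg L_j|_C$ and $G_n^C$ trivial. We construct the $E_j$ inductively so that $E_j|_C\simeq G_j^C$ for all $C$. Suppose that $E_{j-1}$ is given, and put
\[
N_j=L_j\otimes L_{j-1}^{-1},\qquad\cG=E_{j-1}^\vee\otimes N_j.
\]
The kernel of $G^C_j\to G^C_{j-1}$ is a line bundle of the same degree as $N_j|_C$, hence is isomorphic to it. So $G_j^C$ is an extension of $E_{j-1}|_C$ by $N_j|_C$ and defines a class in $H^1(C,\cG|_C)$. By the surjectivity of \eqref{eq:res}, all these classes are restrictions of a single class in $H^1(X,\cG)$. Let $E_j$ be the corresponding extension of $E_{j-1}$ by $N_j$.

The bundle $E_n$ is trivial on every exceptional curve, so Lemma~\ref{lem:descent} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By (T3) there is a tower $X$ on which $L_j=I_j\cO_X$ is invertible for $0\leq j\leq r$. Each $L_j$ is generated by global sections, so it has non-negative degree on every exceptional curve. Consider the invertible fractional ideals $\cJ_j=L_jL_{j-1}^{-1}$. Since $X$ is normal, log-concavity applied to the valuations of the prime divisors of $X$ gives
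\[
\cO_X\supset\cJ_1\supset\dots\supset\cJ_r.
\]

If $I_r$ is principal, put $n=r$. Otherwise put $n=r+1$ and $L_n=\cO_X$. In both cases $L_n$ is trivial, so Proposition~\ref{prop:source} gives a chain $\rho^*M=E_n\to\dots\to E_0$. The subbundles $K_j=\Ker(E_r\to E_j)$ of $E_r$ satisfy $K_{j-1}/K_j\simeq\cJ_j$. Choose a surjection $R^N\to M$, which we take to be an isomorphism if $M$ is free. With the map of Proposition~\ref{prop:target} we obtain a composite
\[
\cO_X^{\oplus N}\to\rho^*M\to E_r\to\cO_X^{\oplus r}.
\]
Since $H^0(X,\cO_X)=R$, it is given by an $r\times N$ matrix $Q$ over $R$. The first two arrows are locally split surjections, so
\[
I_j(Q)\cO_X=\cJ_1\cdots\cJ_j=I_j\cO_X.
\]
Every valuation $V$ of $R$ has a center on $X$ because $\rho$ is proper. Hence $V(I_j(Q))=V(I_j)$, and \eqref{eq:val} gives $\ov{I_j(Q)}=\ov{I_j}$.

If $M$ is free then $N=n\leq r+1$, and we may add a zero column if necessary. If moreover $I_r=(F)$, then $N=r$. Principal ideals of $R$ are integrally closed, so $\det Q$ is a unit multiple of $F$. Rescaling one row gives $\det Q=F$.
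\end{proof}

\section{Cokernels of shifted matrices}\label{sec:cok}

In this section we apply Theorem~\ref{thm:real} to $O[t]$, where $O$ is any discrete valuation ring. Let $\pi$ be a uniformizer and $v$ be the valuation with $v(\pi)=1$. We fix an extension of $v$ to an algebraic closure of the fraction field, and distinct elements $\xi_1,\dots,\xi_m\in O$.

We allow matrices of size zero. This does not affect $\cC(P_1,\dots,P_m)$, since adding the companion matrix of $1+P_1\cdots P_m$ as a direct summand changes none of the cokernels.

\subsection{Potentials}

What follows is a discrete form of potential theory on the Berkovich disc (see \cite{BR}). We prove the few facts that we need.

Let $T$ be the tree of the discs $x=\xi_i+\pi^kO$ ($1\leq i\leq m$, $k\geq0$), and call $|x|=k$ the \emph{depth} of $x$. The nodes containing $\xi_i$ form the \emph{$i$-th ray}. Potentials on $T$ are defined as in the introduction. The \emph{slope} of a function $u$ at a non-root node $x$ is $u(x)-u(x^-)$.

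We regard each $\xi_i$ as a disc of infinite depth. Let $T^*$ consist of the non-root nodes together with $\xi_1,\dots,\xi_m$. For discs $x\ni\xi$ and $y\ni\xi'$, put
\[
\langle y,x\rangle=\min\{|x|,\,|y|,\,v(\xi-\xi')\},
\]
which is the depth of the smallest disc containing both.

\begin{lem}\label{lem:mass}
A function $u\colon T\to\Z$ is a potential if and only if
\[
u=\sum_{x\in T^*}a(x)\langle\,\cdot\,,x\rangle
\]
for a finitely supported function $a\colon T^*\to\Z_{\geq0}$. The function $a$ is unique, and $a(\xi_i)$ is the eventual slope of $u$ along the $i$-th ray.
\end{lem}

\begin{proof}
The slope of $\langle\,\cdot\,,x\rangle$ at $y$ is $1$ if $x\subset y$ and $0$ otherwise. So the displayed formula means that $u$ vanishes at the root and has slope $\sum_{x\subset y}a(x)$ at each other node $y$. It forces $a(x)$, for a node $x$, to be the difference of the two sides of the second inequality in \eqref{eq:pot}, and $a(\xi_i)$ to be the eventual slope. It also implies that $u$ is a potential.

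Conversely, the slopes of a potential along a ray are non-increasing non-negative integers, so they stabilize. At large depth the rays are disjoint. Hence the above rule defines a finitely supported function $a\geq0$, and the formula for the slopes follows by telescoping.
\end{proof}

For $\xi\in O$ and a rational number $\tau\geq0$, let $w_{\xi,\tau}$ be the Gauss valuation of $O[t]$. For $f=\sum_nc_n(t-\xi)^n=c\prod_\alpha(t-\alpha)$ it is given by
\begin{equation}\label{eq:gauss}
w_{\xi,\tau}(f)=\min_n\{v(c_n)+n\tau\}=v(c)+\sum_\alpha\min\{\tau,v(\alpha-\xi)\}.
\end{equation}
For $x\in T$ put $w_x=w_{\xi,|x|}$ with $\xi\in x$. This valuation is integer-valued and independent of the choice of $\xi$.

\begin{lem}\label{lem:ideal}
Let $I\subset O[t]$ be an ideal containing a monic polynomial. Then $u(x)=w_x(I)$ is a potential. Along the $i$-th ray it tends to the valuation of the ideal $I(\xi_i)=\{f(\xi_i)\mid f\in I\}$.
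\end{lem}

\begin{proof}
The vanishing at the root, the first inequality in \eqref{eq:pot} and the assertion on limits follow from the first expression in \eqref{eq:gauss}.

Consider one term $\min\{|x|,v(\alpha-\xi)\}$ of the second expression as a function of $x$. Its slopes lie in $[0,1]$. Its slope at a child $y$ of $x$ is positive only if $v(\alpha-\xi)>|x|$ for $\xi\in y$. This holds for at most one child, and in that case the slope at $x$ is $1$. Hence $x\mapsto w_x(f)$ satisfies \eqref{eq:pot} for every $f\neq0$.

Now fix a non-root node $x$ and choose $f\in I$ with $w_x(f)=u(x)$. Then
\[
u(x)-u(x^-)\geq w_x(f)-w_{x^-}(f)\geq\sum_{y^-=x}\bigl(w_y(f)-w_x(f)\bigr)\geq\sum_{y^-=x}\bigl(u(y)-u(x)\bigr).\qedhere
\]
\end{proof}

In the other direction, we attach an ideal to each potential. For $x\in T^*$ containing $\xi_i$ put $J_x=(t-\xi_i,\pi^{|x|})$, and for $u$ as in Lemma~\ref{lem:mass} put
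\[
J(u)=\prod_{x\in T^*}J_x^{a(x)}\subset O[t].
\]
Clearly $J(u+u')=J(u)J(u')$. Since $J_x(\xi_i)$ has valuation $\langle\xi_i,x\rangle$, the valuation of $J(u)(\xi_i)$ is the limit of $u$ along the $i$-th ray.

\begin{lem}\label{lem:J}
{\rm (i)} If $u\geq u'$ are potentials, then $J(u)\subset\ov{J(u')}$.

{\rm (ii)} If $F\in O[t]$ is monic and $u(x)=w_x(F)$, then $F\in\ov{J(u)}$.
\end{lem}

\begin{proof}
We use \eqref{eq:val}. Let $V$ be a valuation of $O[t]$, and choose $i$ so that $\tau=V(t-\xi_i)$ is maximal.

First suppose that $V(\pi)>0$, and rescale so that $V$ restricts to $v$. The maximality of $\tau$ gives $V(t-\xi_l)=\min\{\tau,v(\xi_l-\xi_i)\}$ for all $l$, and so
\[
V(J_x)=\min\{\tau,\langle\xi_i,x\rangle\}\quad(x\in T^*).
\]
It follows that $V(J(u))=\tilde u(\tau)$, where $\tilde u$ is the piecewise linear interpolation of the sequence $k\mapsto u(\xi_i+\pi^kO)$. This is monotone in $u$, as (i) requires. In case (ii), expanding $F$ in powers of $t-\xi_i$ gives $V(F)\geq w_{\xi_i,\tau}(F)$. The right-hand side is concave as a function of $\tau$ and agrees with $\tilde u$ at the integers. Hence it is at least $\tilde u(\tau)$.

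Next suppose that $V(\pi)=0$. Then $V(J_x)=0$ for all nodes $x$, and $V(t-\xi_l)=0$ for $l\neq i$. Thus $V(J(u))=a(\xi_i)\tau$. The eventual slope $a(\xi_i)$ is monotone in $u$. In case (ii) it is the multiplicity of $\xi_i$ as a root of $F$, so $V(F)\geq a(\xi_i)\tau$.
\end{proof}

\subsection{Patterns and cokernels}

\begin{defin}
A \emph{pattern of size $s$} is a sequence $\nu_1\leq\dots\leq\nu_s$ of functions $T\to\Z$ such that $u_j=\nu_1+\dots+\nu_j$ is a potential for each $j$. Along the $i$-th ray, $\nu_j$ is non-negative with eventually constant slope, so it has a limit $\lambda_{ij}\in\Z_{\geq0}\cup\{\infty\}$. The \emph{boundary} of the pattern is the tuple of modules $\bigoplus_{j}O/\pi^{\lambda_{ij}}O$, $i=1,\dots,m$.
\end{defin}

Note that the non-decreasing sequence $(\lambda_{ij})_j$ is determined by its partial sums, even when some of them are infinite.

\begin{lem}\label{lem:lin}
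Let $Q$ be a square matrix over $O[t]$ whose determinant $F$ is monic. Then there is a matrix $A$ over $O$ with characteristic polynomial $F$ such that $\cok(A-\xi)\simeq\cok Q(\xi)$ for all $\xi\in O$.
\end{lem}

\begin{proof}
The module $M=\cok Q$ is killed by $F$, so it is finitely generated over $O$. Since $Q$ is injective modulo $\pi$, the module $M$ has no $\pi$-torsion and is therefore free over $O$. Let $A$ be the matrix of $t$ on $M$. Both $t-A$ and $Q$ present $M$, so their determinants generate the same Fitting ideal. Being monic, they are equal. Finally, both cokernels in the statement are $M/(t-\xi)M$.
\end{proof}

\begin{thm}\label{thm:char}
Let $F\in O[t]$ be monic, and let $H_1,\dots,H_m$ be $O$-modules, each of which can be generated by $s\geq1$ elements. The following are equivalent:
\begin{enumerate}
\item there is a matrix $A$ over $O$ with characteristic polynomial $F$ and $\cok(A-\xi_i)\simeq H_i$ for all $i$;
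\item there is a pattern of size $s$ with boundary $(H_1,\dots,H_m)$ such that $u_s(x)=w_x(F)$ for all $x\in T$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume the first condition. Let $Q$ be the direct sum of $t-A$ and an identity matrix, chosen so that the size $N$ of $Q$ is at least $s$. Let $\nu_1(x)\leq\dots\leq\nu_N(x)$ be the Smith exponents of $Q$ over the valuation ring of $w_x$. Then $u_j(x)=w_x(I_j(Q))$, and $I_j(Q)$ contains $F$. By Lemma~\ref{lem:ideal} this is a pattern of size $N$, and its limits along the $i$-th ray are the Smith exponents of $Q(\xi_i)$. So its boundary is $(H_1,\dots,H_m)$, and $u_N(x)=w_x(F)$.

Since $H_i$ is generated by $s$ elements, the first $N-s$ exponents of $Q(\xi_i)$ vanish. So for $j\leq N-s$ the potential $u_j$ tends to zero along every ray, and hence is zero. Deleting $\nu_1,\dots,\nu_{N-s}$ gives the second condition.

Conversely, take a pattern as in the second condition. Put $u_0=0$ and
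\[
I_j=J(u_j)\quad(0\leq j<s),\qquad I_s=(F).
\]
By Lemma~\ref{lem:J}(ii) we have $I_s\subset\ov{J(u_s)}$. The inequality $\nu_j\leq\nu_{j+1}$ says that $u_{j-1}+u_{j+1}\geq2u_j$. Hence Lemma~\ref{lem:J}(i) gives
\[
I_{j-1}I_{j+1}\subset\ov{J(u_{j-1}+u_{j+1})}\subset\ov{J(2u_j)}=\ov{I_j^2}\quad(0<j<s).
\]
The ring $O[t]$ is regular of dimension two and its finitely generated projective modules are free. By Theorem~\ref{thm:real} there is an $s\times s$ matrix $Q$ over it with $\det Q=F$ and $\ov{I_j(Q)}=\ov{I_j}$ for all $j$.

Evaluating at $\xi_i$, we get $I_j(Q(\xi_i))=I_j(\xi_i)$. The valuation of this ideal is the limit of $u_j$ along the $i$-th ray. Thus the Smith exponents of $Q(\xi_i)$ are $\lambda_{i1},\dots,\lambda_{is}$, and $\cok Q(\xi_i)\simeq H_i$. Lemma~\ref{lem:lin} now provides $A$.
\end{proof}

\begin{rem}
For $m=1$ and squarefree $F$, the first condition was characterized in terms of Newton and Hodge polygons by Rybakov~\cite{Ry}, in his classification of the groups of points of abelian varieties over finite fields.
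\end{rem}

\subsection{The problem of Jung and Lee}

To remove $F$ from Theorem~\ref{thm:char}, we have to know which potentials come from a single polynomial.

\begin{defin}\label{def:adm}
A node $x$ is \emph{full} if every disc $\alpha+\pi^{|x|+1}O$ with $\alpha\in x$ belongs to $T$. A potential is \emph{admissible} if it is a (possibly empty) sum of potentials of the following two kinds:
\begin{itemize}
\item[(a)] $\langle\,\cdot\,,x\rangle$, where $x\in T^*$ is one of the $\xi_i$ or a node which is not full;
\item[(b)] $b\langle\,\cdot\,,x\rangle+c\langle\,\cdot\,,x^-\rangle$, where $x$ is a non-root node and $b\geq1$, $c\geq0$ are integers with $b+c\geq2$.
\end{itemize}
\end{defin}

If $|x|=1$ then $\langle\,\cdot\,,x^-\rangle=0$, so $\langle\,\cdot\,,x\rangle$ is of kind (b). Hence, by Lemma~\ref{lem:mass}, every potential is admissible when $T$ has no full node of depth at least two. This is the case if the residue field has more than $m$ elements.

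\begin{prop}\label{prop:adm}
Suppose that $O$ is complete. A potential is of the form $y\mapsto w_y(F)$ with $F\in O[t]$ monic if and only if it is admissible.
\end{prop}

\begin{proof}
Let $F$ be monic of degree $e$. Suppose that there are $i$ and $\tau$ such that every root $\alpha$ of $F$ satisfies
\begin{equation}\label{eq:root}
v(\alpha-\xi_i)=\max_lv(\alpha-\xi_l)=\tau.
\end{equation}
Then $e\tau=v(F(\xi_i))$ is an integer or $\infty$, and \eqref{eq:gauss} gives $w_y(F)=e\min\{\tau,\langle y,\xi_i\rangle\}$. If $0<\tau<\infty$, put
\[
k=\lceil\tau\rceil,\quad x=\xi_i+\pi^kO,\quad b=e(\tau-k+1),\quad c=e-b.
\]
Then $b\geq1$ and $c\geq0$ are integers, and the formula becomes
\begin{equation}\label{eq:atom}
w_y(F)=b\langle y,x\rangle+c\langle y,x^-\rangle.
\end{equation}

To prove the ``only if'' part we may assume that $F$ is irreducible. Since $O$ is complete, $v(\alpha-\xi_l)$ does not depend on the root $\alpha$, so \eqref{eq:root} holds for some $i$ and $\tau$. If $\tau=0$ the potential is zero. If $\tau=\infty$ then $F=t-\xi_i$, which gives kind (a). In the other cases \eqref{eq:atom} is of kind (b) unless $e=1$. If $e=1$, the root $\alpha$ lies in $x$ and $\alpha+\pi^{k+1}O$ contains no $\xi_l$. So $x$ is not full and we are in case (a).

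For the converse it suffices to realize the two kinds of summands. The polynomial $t-\xi_i$ realizes $\langle\,\cdot\,,\xi_i\rangle$. Let $x=\xi_i+\pi^kO$ with $k\geq1$. If $x$ is not full, choose $\alpha\in x$ with $\alpha+\pi^{k+1}O\notin T$; then $t-\alpha$ realizes $\langle\,\cdot\,,x\rangle$. For kind (b) with $c\geq1$, put $e=b+c$ and
\[
F=(t-\xi_i)^e-\pi^{e(k-1)+b}.
\]
Its roots satisfy \eqref{eq:root} with $\tau=k-1+b/e$, because this number is not an integer. For kind (b) with $c=0$ we may assume that $x$ is full, so the residue field is finite. Choose a monic $g\in O[t]$ of degree $b\geq2$ which is irreducible modulo $\pi$, and put $F=\pi^{kb}g((t-\xi_i)/\pi^k)$. Its roots satisfy \eqref{eq:root} with $\tau=k$. In both cases \eqref{eq:atom} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first justify the reduction made in the introduction. By Hensel's lemma, a matrix over $\Z_p$ splits as a direct sum indexed by the distinct irreducible factors of its characteristic polynomial modulo $p$. The polynomial $P_i$ acts invertibly on each summand which does not belong to its own reduction. So if the $P_i$ are grouped by their reductions, $\cC(P_1,\dots,P_m)$ is the product of the sets attached to the groups.

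Now let $O$ and $\xi_i$ be as in the introduction, with $\pi=p$. The $\xi_i$ are distinct because their minimal polynomials $P_i$ are. By Theorem~\ref{thm:char} and Proposition~\ref{prop:adm}, it is enough to show that $\cC(P_1,\dots,P_m)$ is the set of tuples $(\cok(B-\xi_i))_i$ for square matrices $B$ over $O$.

If $A$ is a matrix over $\Z_p$, then
\[
\cok P_i(A)=\cok(t-A)\otimes_{\Z_p[t]}R_i,
\]
which is the cokernel of $A-\xi_i$ over $O$. So we may take $B=A$.

Conversely, let $B$ act on a free $O$-module $M$. Replacing $M$ by its largest direct summand on which $B-\xi_1$ is nilpotent modulo $p$ changes none of the modules $\cok(B-\xi_i)$. The polynomial $P_i$ splits over $O$, and its roots $\xi'\neq\xi_i$ are not congruent to $\xi_1$. So $B-\xi'$ is invertible for these roots, and
\[
M/P_i(B)M=M/(B-\xi_i)M.
\]
Here $t$ acts as $\xi_i$. Thus the matrix of $B$ in a $\Z_p$-basis of $M$ has the required cokernels as $R_i$-modules.
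\end{proof}

\begin{rem}\label{rem:finite}
Suppose that all the $H_i$ have length at most $L$. Then $0\leq u_j\leq L$, and the slopes of $u_j$ vanish beyond depth $L$ since they are non-increasing integers along each ray. So only finitely many candidates for a pattern have to be examined.

Modules of infinite length reduce to this case by an interpolation argument taken from \cite[Proposition~2.3]{JL}. Choose $e\geq1$ such that $\pi^e$ clears the denominators of the Lagrange polynomials of $\xi_1,\dots,\xi_m$. The values $Q(\xi_i)$ of a square matrix over $O[t]$ can then be changed independently by any multiples of $\pi^e$. Afterwards $\det Q$ can be made monic by adding the scalar matrix $t^n\prod_i(t-\xi_i)$ with $n$ large. By Lemma~\ref{lem:lin}, $(H_i)_i$ occurs if and only if $(H_i/\pi^eH_i)_i$ does.
\end{rem}

\subsection{The conjectured inequalities}

Finally, let $x_1,\dots,x_m\in\Z_p$ be distinct modulo $p$, and put $\cC_m=\cC(t+px_1,\dots,t+px_m)$. The root of $T$ has the single child $p\Z_p$, below which the $m$ rays are disjoint. No node of depth at least two is full. Writing $|\mu|_j=\mu_1+\dots+\mu_j$ for $\mu\in\Z^s$, we can restate Theorem~\ref{thm:B} as follows.

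\begin{cor}\label{cor:star}
Let $H_i=\bigoplus_{j=1}^s\Z_p/p^{\lambda_{ij}}\Z_p$ with $\lambda_{i1}\leq\dots\leq\lambda_{is}$. Then $(H_i)_i\in\cC_m$ if and only if there are a non-decreasing vector $\mu\in\Z_{\geq0}^s$ and, for each $i$, a sequence of non-decreasing integer vectors $\mu=\mu^{i,1},\mu^{i,2},\dots$ tending to $(\lambda_{ij})_j$, such that the increments $\delta_j^{i,k}=|\mu^{i,k+1}|_j-|\mu^{i,k}|_j$ satisfy
\[
\delta_j^{i,1}\geq\delta_j^{i,2}\geq\dots\geq0,\qquad\sum_{i=1}^m\delta_j^{i,1}\leq|\mu|_j\qquad(1\leq j\leq s).
\]
In particular, membership in $\cC_m$ depends only on the $\lambda_{ij}$, and not on $p$ or the $x_i$.
\end{cor}

Let $n_{k,i}$ be the number of $j$ with $1\leq\lambda_{ij}\leq k$. Conjecture~1.9 of \cite{JL} asserts that $(H_i)_i\in\cC_m$ if and only if the $H_i$ have the same minimal number of generators and
\begin{equation}\label{eq:JL}
\sum_{k=1}^{r-1}n_{k,i_k}+(m-r)\,n_{r,i_r}\leq\sum_{i=1}^mn_{r,i}
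\end{equation}
for all $1\leq r\leq m-2$ and all indices $i_1,\dots,i_r$.

\begin{prop}\label{prop:conj}
{\rm (i)} For $m\geq5$, some element of $\cC_m$ violates \eqref{eq:JL}.

{\rm (ii)} For $m\geq5$, some tuple outside $\cC_m$ satisfies all the conjectured conditions.

{\rm (iii)} For $m\geq8$, there is a tuple $(H_i)_i\notin\cC_m$ with $(H_i\oplus H_i)_i\in\cC_m$. Hence $\cC_m$ cannot be defined by homogeneous linear equations and inequalities in the multiplicities of the cyclic summands.
\end{prop}

\begin{proof}
We describe each module by its vector of exponents.

(i) Take $(2,2)$ for $i=1$ and $(1,3)$ for $i>1$. Apply Corollary~\ref{cor:star} with $\mu=(1,3)$. Let the first sequence move to $(2,2)$ in one step, with increments $(1,0)$, and keep the others constant. This shows that the tuple lies in $\cC_m$. But \eqref{eq:JL} with $r=2$, $i_1=2$, $i_2=1$ reads $2m-3\leq m+1$, which is false.

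(ii) Take $(2,2)$ once, $(1,3)$ three times and $(1,2)$ for the remaining $m-4$ indices. For $r=1$, the left-hand side of \eqref{eq:JL} is at most $m-1$, which equals the right-hand side. For $r\geq2$, the left-hand side is at most $2m-3$, while the right-hand side is $2m-3$ if $r=2$ and $2m$ otherwise. So the conjectured conditions hold.

If the tuple were in $\cC_m$, the last index would give $|\mu|_2\leq3$. The first four modules have length $4$, so $\delta_2^{i,1}\geq1$ for four indices $i$. This contradicts $\sum_i\delta_2^{i,1}\leq|\mu|_2$.

(iii) Take $(3,4)$ twice, $(2,5)$ five times and $(2,4)$ for the remaining $m-7$ indices. As in (ii), membership in $\cC_m$ would give $|\mu|_2\leq6$ and $\delta_2^{i,1}\geq1$ for seven indices, which is impossible.

For the doubled tuple, put $\mu=(2,2,4,4)$, whose partial sums are $(2,4,8,12)$. For the first two indices use
\[
(2,2,4,4)\to(3,3,3,4)\to(3,3,4,4),
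\]
with increments $(1,2,1,1)$ and then $(0,0,1,1)$. For the next five use $(2,2,4,4)\to(2,2,5,5)$, with increments $(0,0,1,2)$. Keep the other sequences constant. The first increments add up to $(2,4,7,12)$, so Corollary~\ref{cor:star} shows that the doubled tuple lies in $\cC_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential Theory and Dynamics on the Berkovich Projective Line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{CK} G.~Cheong and N.~Kaplan, Generalizations of results of Friedman and Washington on cokernels of random $p$-adic matrices, \emph{J. Algebra} 604 (2022).

\bibitem{FL} J.-M.~Fontaine and G.~Laffaille, Construction de repr\'esentations $p$-adiques, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 15 (1982).

\bibitem{FW} E.~Friedman and L.~C.~Washington, On the distribution of divisor class groups of curves over a finite field, in \emph{Th\'eorie des nombres (Qu\'ebec, 1987)}, de Gruyter, 1989.

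\bibitem{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{HK2} F.~Hayasaka and V.~Kodiyalam, Note on indecomposable integrally closed modules of rank 2 over two-dimensional regular local rings, arXiv:2304.09520.

\bibitem{HK3} F.~Hayasaka and V.~Kodiyalam, Indecomposable integrally closed modules of rank 3 over two-dimensional regular local rings, arXiv:2312.11077.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem{JL} J.~Jung and J.~Lee, Joint distribution of the cokernels of random $p$-adic matrices II, \emph{Forum Math.} 36 (2024). Statement numbers refer to arXiv:2304.03583.

\bibitem{L1} J.~Lee, Joint distribution of the cokernels of random $p$-adic matrices, \emph{Forum Math.} 35 (2023).

\bibitem{L2} J.~Lee, Mixed moments and the joint distribution of random groups, \emph{J. Algebra} 641 (2024).

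\bibitem{LT} J.~Lipman and B.~Teissier, Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals, \emph{Michigan Math. J.} 28 (1981).

\bibitem{Ry} S.~Rybakov, The groups of points on abelian varieties over finite fields, \emph{Cent. Eur. J. Math.} 8 (2010).

\bibitem{Sc} R.~L.~E.~Schwarzenberger, Vector bundles on algebraic surfaces, \emph{Proc. London Math. Soc.} (3) 11 (1961).

\bibitem{Se} C.~S.~Seshadri, Triviality of vector bundles over the affine space $K^2$, \emph{Proc. Nat. Acad. Sci. U.S.A.} 44 (1958).

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Resolution of Surfaces''.

\end{thebibliography}

\end{document}
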